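\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LIST}{\textnormal{\textsc{List}}}

\title{Online Scheduling of Moldable Task Graphs:\\ Short Proofs of Tight Competitive Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
Perotin and Sun gave an online algorithm for moldable task graphs whose makespan is within a factor of about $2.62$, $3.39$, $4.55$ and $4.63$ of the optimum under the roofline, communication, Amdahl and general speedup models. They also showed that the first three ratios are optimal among list scheduling algorithms that allocate processors locally. We give short, self-contained proofs of these results, for the same algorithm and with the same constants. For the upper bounds, we never compute an allocation: we only use the fact that one more processor would exceed the task's area budget. This argument also lowers the ratio for the general model to that of Amdahl's model, so that all four ratios become tight. The lower bounds follow from one inequality, applied to one family of tasks per model.

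\medskip
\noindent\textbf{Keywords}: Moldable task, task graph, list scheduling, competitive analysis.

\section{Introduction}

This paper concerns graphs of \emph{moldable} tasks on identical processors. The scheduler picks the number of processors of each task when it starts, and must keep that choice until it ends. In the \emph{online} problem, a task is discovered only after its predecessors have finished. The scheduler thus cannot tell whether a task is critical and should run fast, or is not and should use few resources.

Perotin and Sun~\cite{PS} determined the cost of this uncertainty under common speedup models. Their main result consists of four competitive ratios (Theorems~1--4 of~\cite{PS}) and of matching lower bounds, within a natural class of algorithms, for three of them (Theorem~6 of~\cite{PS}). We prove all of it from first principles, with the following simplifications.

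\begin{itemize}
\item \textbf{Processor allocation.} In~\cite{PS}, an explicit allocation is constructed for each model. The communication and general models each need three parameter ranges, rounding estimates and a derivative computation. Lemma~\ref{lem.local} replaces all these constructions by one inequality. It also improves the ratio for the general model (see Table~\ref{tab.ratios}), which to our knowledge is new.
\item \textbf{List scheduling.} In~\cite{PS}, the schedule is split into four kinds of intervals, whose lengths are eliminated using an auxiliary parameter and a side condition. We instead sum one inequality over the tasks. This step adapts an offline argument of Jansen and Ohnesorge~\cite{JO}.
\item \textbf{Lower bounds.} We keep the task graph of~\cite{PS}, but choose its parameters so that limits can be taken one at a time. This removes the fifteen constraints of the original proof and all its error estimates.
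\end{itemize}

\begin{table}[h]
\centering
\caption{Approximate ratios. The lower bounds concern the algorithms of Definition~\ref{def.local}.}
\label{tab.ratios}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Speedup model} & \textbf{Roofline} & \textbf{Comm.} & \textbf{Amdahl} & \textbf{General}\\ \hline
Upper bound in~\cite{PS} & $2.62$ & $3.39$ & $4.55$ & $4.63$\\ \hline
Lower bound in~\cite{PS} & $2.62$ & $3.39$ & $4.55$ & $4.55$\\ \hline
Both bounds in this paper & $2.62$ & $3.39$ & $4.55$ & $4.55$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec.related} reviews the work we build on, and Section~\ref{sec.pb} fixes the model. The upper bounds are proved in Section~\ref{sec.upper} and the matching lower bounds in Section~\ref{sec.lower}. Section~\ref{sec.arb} briefly covers the remaining result of~\cite{PS}, on arbitrary speedups, and Section~\ref{sec.concl} concludes.

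\section{Related Works}
\label{sec.related}

\paragraph{Offline Scheduling of Task Graphs.}
Bounding a list schedule by a path and an area goes back to Graham~\cite{Graham}. Lep\`ere, Trystram and Woeginger~\cite{LTW} carried this over to moldable tasks by capping every allocation at a fraction of the platform. Jansen and Ohnesorge~\cite[Lemma~5]{JO} observed that the waiting time of the path can be charged to the tasks \emph{outside} the path. Our Lemma~\ref{lem.path} is their lemma, which we reprove, and our treatment of capped tasks in Lemma~\ref{lem.makespan} parallels their Lemma~6. Chen~\cite{ChenGPU} extended their bound to several processor types. These algorithms choose allocations with knowledge of the whole graph, so their analyses do not provide the local guarantees needed online.

\paragraph{Online Scheduling of Task Graphs.}
Feldmann et al.~\cite{FKST} obtained the ratio $2.62$ for the roofline model. Benoit et al.~\cite{BPRS} gave constant ratios for the other three models, which Perotin and Sun~\cite{PS} then improved. From~\cite{PS} we take the algorithm, its parameters, and the trade-off $\beta=\alpha/(\alpha-1)$, proved there for Amdahl's model only. The graph, the two test instances and the threshold idea used in Section~\ref{sec.lower} are also theirs. For arbitrary monotonic speedups, Perotin, Verrecchia and Raghavan obtained upper and lower bounds of order $\sqrt P$ on $P$ processors. We know that work only from the account in~\cite[Section~1.1]{Chen}.

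\section{Problem Statement}
\label{sec.pb}

\subsection{Model and Objective}

A directed acyclic graph of tasks is to be executed without preemption on $P$ identical processors. On $p\in\{1,\dots,P\}$ processors, a task has \textbf{\emph{execution time}} and \textbf{\emph{area}}
\begin{equation}\label{eq.model}
t(p)=\frac{w}{\min(p,\bar p)}+d+c(p-1)\qquad\text{and}\qquad a(p)=p\,t(p),
\end{equation}
where $w,d,c\ge0$, $w+d>0$, and $\bar p$ is a positive integer. We add a subscript when the task must be named. Equation~\eqref{eq.model} is the \textbf{\emph{general model}}. Its three special cases are:
\begin{itemize}
\item the \textbf{\emph{roofline model}}, where $d=c=0$;
\item the \textbf{\emph{communication model}}, where $\bar p\ge P$ and $d=0$;
\item \textbf{\emph{Amdahl's model}}, where $\bar p\ge P$ and $c=0$.
\end{itemize}
Let $p^{\max}$ be the smallest minimizer of $t$ on $\{1,\dots,P\}$, and let $t^{\min}=t(p^{\max})$. Since $t$ is convex, it decreases on $\{1,\dots,p^{\max}\}$. Since $t$ does not decrease beyond $\bar p$, we have $p^{\max}\le\bar p$. The area $a(p)=w\max(1,p/\bar p)+dp+cp(p-1)$ is non-decreasing for all $p\ge1$.

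A task becomes \textbf{\emph{available}}, and the scheduler learns of it and of its parameters, when all its predecessors are complete. We write $T$ for the makespan of an online algorithm and $T^{\opt}$ for the offline optimum. The algorithm is \textbf{\emph{$r$-competitive}} if $T\le r\,T^{\opt}$ for every $P$ and every graph.

\subsection{Lower Bound on Optimal Makespan}

Fix an optimal schedule, in which task $j$ has allocation $p_j^{\opt}$, execution time $t_j^{\opt}$ and area $a_j^{\opt}$. The tasks of a path $f$ run one after another, and at most $P$ processors are ever busy. Hence
\begin{equation}\label{eq.opt}
\sum_{j\in f}t_j^{\opt}\le T^{\opt}\qquad\text{and}\qquad\frac1P\sum_j a_j^{\opt}\le T^{\opt}.
\end{equation}

\section{The Online Algorithm}
\label{sec.upper}

\subsection{Algorithm Description}

The algorithm of~\cite{PS}, which we call $\LIST(\alpha,\mu)$, has parameters $\alpha\ge1$ and $0<\mu\le\frac12$. It allocates processors to a newly available task $j$ in two steps.
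\begin{enumerate}
\item The \emph{initial allocation} $p_j$ is the fastest one within the area budget, that is, the largest $p\le p_j^{\max}$ with $a_j(p)\le\alpha\,a_j(1)$.
\item The \emph{final allocation} is $p'_j=\min(p_j,\lceil\mu P\rceil)$.
\end{enumerate}
It then uses \textbf{\emph{list scheduling}}: at time $0$ and at each completion time, it goes through the waiting available tasks in any order, and starts each one that fits on the idle processors. We write $t'_j=t_j(p'_j)$, $a'_j=a_j(p'_j)$ and, throughout the paper,
\[
\lambda=\frac1{1-\mu}.
\]

\subsection{Analysis Framework}

We first reduce the competitive ratio to a property of a single task.

\begin{lemma}[\cite{JO}]\label{lem.path}
There is a path $f$ such that $T\le\sum_{j\in f}t'_j+\frac{\lambda}{P}\sum_{j\notin f}a'_j$.
\end{lemma}

\begin{proof}
Build $f$ backwards from a task that finishes last, always moving to a predecessor that finishes last, until a task without predecessors is reached. Whenever no task of $f$ is running, the next one is available but does not fit. At most $\lceil\mu P\rceil-1<\mu P$ processors are then idle, so more than $P/\lambda$ processors run tasks outside $f$. These moments therefore have total length at most $\frac\lambda P\sum_{j\notin f}a'_j$.
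\end{proof}

\begin{lemma}\label{lem.makespan}
Let $\beta\ge1$ satisfy
\begin{equation}\label{eq.balance}
\beta+\lambda\alpha=\frac1\mu .
\end{equation}
If $t_j(p_j)\le\beta\,t_j^{\min}$ for every task $j$, then $T\le T^{\opt}/\mu$.
\end{lemma}

\begin{proof}
Every task satisfies $a'_j\le\alpha\,a_j(1)\le\alpha\,a_j^{\opt}$. We claim that it also satisfies
\begin{equation}\label{eq.charge}
t'_j\le\beta\,t_j^{\opt}+\lambda\alpha\,\frac{a_j^{\opt}}{P}.
\end{equation}
Suppose that $t'_j>\beta\,t_j^{\opt}$, as otherwise there is nothing to prove. Then $p'_j\ne p_j$, so $p'_j=\lceil\mu P\rceil$. Also $p_j^{\opt}>p'_j$, because $t_j$ decreases up to $p'_j$. Thus $a'_j\le a_j^{\opt}$, and
\[
t'_j=\frac{a'_j}{p'_j}\le\frac{a_j^{\opt}}{\mu P}=(\beta+\lambda\alpha)\frac{a_j^{\opt}}{P}.
\]
This gives~\eqref{eq.charge}, since $a_j^{\opt}/P\le t_j^{\opt}$. Substituting both bounds into Lemma~\ref{lem.path} and using~\eqref{eq.opt}, we get
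\[
T\le\beta\sum_{j\in f}t_j^{\opt}+\frac{\lambda\alpha}{P}\sum_j a_j^{\opt}\le(\beta+\lambda\alpha)\,T^{\opt}=\frac{T^{\opt}}{\mu}.\qedhere
\]
\end{proof}

\subsection{Competitive Ratios}

One lemma supplies $\beta$ for all the models.

\begin{lemma}\label{lem.local}
The initial allocation $p$ of a task satisfies:
\begin{enumerate}
\item[(i)] $t(p)=t^{\min}$ in the roofline model;
\item[(ii)] $t(p)\le\frac32\,t^{\min}$ in the communication model, if $\alpha=\frac43$;
\item[(iii)] $t(p)\le\frac{\alpha}{\alpha-1}\,t^{\min}$ in the general model, and hence in Amdahl's model, if $\alpha>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=p^{\max}$. All three claims hold if $p=q$, so assume $p+1\le q\le\bar p$. Then $p+1$ processors exceed the area budget, which means that
\begin{equation}\label{eq.key}
(\alpha-1)\,w\le(\alpha-1)\,a(1)<a(p+1)-a(1)=p\,\bigl(d+c(p+1)\bigr).
\end{equation}

(i) If $d=c=0$, then~\eqref{eq.key} is impossible.

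(ii) Here~\eqref{eq.key} gives $c>c_0=\frac{w}{3p(p+1)}$. For fixed $w$ and $p<q$, the expression $3t(q)-2t(p)$ increases with $c$. Replacing $c$ by $c_0$ and writing $w=3c_0p(p+1)$, we obtain
\begin{align*}
q\,\bigl(3t(q)-2t(p)\bigr)&\ge c_0\,\bigl[\,9p(p+1)+3q(q-1)-2q(4p+2)\,\bigr]\\
&=c_0\,\bigl[\,(q-2p)(q-2p-1)+2(q-p-1)(q-p-2)+(p-1)(3p+4)\,\bigr].
\end{align*}
This is non-negative, because $p\ge1$ and a product of two consecutive integers is never negative.

(iii) From $t(q)\le t(q-1)$ we get $w/q\ge c(q-1)\ge c$. Hence $t(q)\ge d+cq\ge d+c(p+1)$, and~\eqref{eq.key} yields
\[
t(p)=\frac wp+\bigl(d+c(p-1)\bigr)\le\frac{t(q)}{\alpha-1}+t(q).\qedhere
\]
\end{proof}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\caption{Parameters and ratios. The last row is the setting used in~\cite{PS} for the general model.}
\label{tab.param}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
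\textbf{Model} & $\alpha$ & $\beta$ & $\mu$ & \textbf{Ratio} $1/\mu$\\ \hline
Roofline & $1$ & $1$ & $\frac{3-\sqrt5}{2}$ & $<2.62$\\ \hline
Communication & $\frac43$ & $\frac32$ & $\frac{23-\sqrt{313}}{18}$ & $<3.391$\\ \hline
Amdahl and general & $1+1/\sqrt\lambda$ & $1+\sqrt\lambda$ & $\frac{1-\sqrt{8\sqrt2-11}}{2}$ & $<4.55$\\ \hline\hline
General, as in~\cite{PS} & $2$ & $\frac{27}{13}$ & $\frac{33-\sqrt{738}}{27}$ & $<4.63$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm.upper}
For each row of Table~\ref{tab.param}, $\LIST(\alpha,\mu)$ is $\frac1\mu$-competitive on all task graphs of the corresponding model.
\end{theorem}

\begin{proof}
Lemma~\ref{lem.local} gives $t_j(p_j)\le\beta\,t_j^{\min}$ in every row: note that $\frac{\alpha}{\alpha-1}$ equals $\beta$ in the third row and $2<\frac{27}{13}$ in the fourth. By Lemma~\ref{lem.makespan}, it remains to check~\eqref{eq.balance}. In rows one, two and four, it reads
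\[
\mu^2-3\mu+1=0,\qquad 9\mu^2-23\mu+6=0,\qquad 27\mu^2-66\mu+13=0,
\]
and the listed $\mu$ is the smaller root. In row three, $\mu(1-\mu)=3-2\sqrt2=(\sqrt2-1)^2$. Therefore
\[
\bigl(\sqrt{1-\mu}-\sqrt\mu\,\bigr)^2=1-2(\sqrt2-1)=\mu(1-\mu).
\]
Taking square roots and dividing by $\sqrt{\mu(1-\mu)}$ gives $1/\sqrt\mu=1+\sqrt\lambda$. Thus $1/\mu=(1+\sqrt\lambda)^2=\beta+\lambda\alpha$.
\end{proof}

\emph{Remarks.} In row three, $\alpha=1+\sqrt{1-\mu}=\frac12\bigl(\sqrt2+1+\sqrt{2\sqrt2-1}\bigr)$ is the value used in~\cite{PS} for Amdahl's model. So Theorem~\ref{thm.upper} contains Theorems~1--4 of~\cite{PS} with their original parameters.

\section{Lower Bounds for List Scheduling with Local Decisions}
\label{sec.lower}

\begin{definition}[\cite{PS}]\label{def.local}
A list scheduling algorithm makes \textbf{deterministic local decisions} if the allocation of each task is a function of $P$ and of that task's parameters. The order in which waiting tasks are considered is unrestricted.
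\end{definition}

\subsection{Analysis Overview}

Fix the roofline, communication or Amdahl model, and take $\mu$ from its row of Table~\ref{tab.param}. We use the following countable family $\mathcal F$ of tasks, where $x$ ranges over the positive rationals:
\begin{itemize}
\item roofline model: the single task with $t(p)=1$, so that $a(p)=p$;
\item communication model: the tasks $J_x$ with $t(p)=\frac1p+x(p-1)$, so that $a(p)=1+xp(p-1)$;
\item Amdahl's model: the tasks $J_x$ with $t(p)=\frac1p+x$, so that $a(p)=1+xp$.
\end{itemize}
These formulas do not involve $P$, and in each of them $a(p)\to\infty$ as $p\to\infty$. An \emph{assignment} gives a positive integer $p_J$ to each $J\in\mathcal F$. Its \emph{cost} is
\[
\Phi=\sup\left\{\frac{t_A(p_A)}{t_A(q)}+\lambda\,\frac{a_B(p_B)}{a_B(1)}\ :\ A,B\in\mathcal F,\ q\in\{1,2,\dots\}\right\}.
\]
Step~1 shows that every assignment costs at least $1/\mu$. Step~2 extracts from an $r$-competitive algorithm an assignment of cost at most $r$.

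\subsection{Step 1: Local Analysis}

\begin{lemma}\label{lem.cost}
In each of the three models, every assignment satisfies $\Phi\ge1/\mu$.
\end{lemma}

\begin{proof}
\emph{Roofline model.} Both fractions are at least $1$, so $\Phi\ge1+\lambda=1/\mu$.

\emph{Communication model.} Let $s$ be the supremum of the $x$ for which $J_x$ gets at least two processors, with $s=0$ if there is no such $x$. The area ratios have supremum at least $1+2s$, so we may assume that $s$ is finite. For $x>s$, the task $J_x$ gets one processor and takes time $1$. Taking it as $A$ and letting $x$ decrease to $s$ gives, for every $q$,
\[
\Phi\ge\frac1u+\lambda(1+2s),\qquad\text{where } u=\frac1q+(q-1)s.
\]
Write $s=\frac16+\sigma$. For $q\in\{2,3\}$ we have $u=\frac23+(q-1)\sigma$. Since $(3u-2)^2\ge0$ gives $\frac1u\ge3-\frac94u$, it follows that
\[
\Phi\ge\frac32+\frac43\lambda+\sigma\Bigl(2\lambda-\frac94(q-1)\Bigr).
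\]
The first two terms add up to $1/\mu$ by~\eqref{eq.balance}. As $2\lambda\approx2.84$, the factor of $\sigma$ is positive for $q=2$ and negative for $q=3$. One of these choices makes the last term non-negative.

\emph{Amdahl's model.} Take $A=B=J_x$ and put $y=x\,p_A$. Then $t_A(p_A)=x(1+1/y)$ and $a_B(p_B)=1+y$. Letting $q\to\infty$ and using $1/y+\lambda y\ge2\sqrt\lambda$, we get
\[
\Phi\ge1+\frac1y+\lambda\,\frac{1+y}{1+x}\ge\frac{(1+\sqrt\lambda)^2}{1+x}=\frac{1}{\mu(1+x)}.
\]
Now let $x\to0$.
\end{proof}

\subsection{Step 2: Global Analysis}

\begin{lemma}\label{lem.global}
If a list scheduling algorithm with deterministic local decisions is $r$-competitive for some $r\le1/\mu$, then some assignment satisfies $\Phi\le r$.
\end{lemma}

\begin{proof}
\emph{The assignment.} If the algorithm gives $p$ processors to a task of the model, then
\begin{equation}\label{eq.tests}
t(p)\le r\,t(P)\qquad\text{and}\qquad a(p)\le r\,a(1).
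\end{equation}
The first bound comes from the instance made of this task alone. The second comes from $P$ independent copies, for which $T\ge a(p)$ and $T^{\opt}\le a(1)$. By the second bound, the allocation of each $J\in\mathcal F$ stays bounded as $P$ grows. As $\mathcal F$ is countable, a diagonal argument gives an increasing sequence of values of $P$ along which each of these allocations is eventually constant. Let $p_J$ be that constant.

\emph{The tasks.} Fix $A,B\in\mathcal F$ and $q\ge1$. Choose $b$ such that $a_B(p)>r\,a_B(1)$ for all $p>b$. Take $P$ in the sequence, so large that $A$ and $B$ get $p_A$ and $p_B$ processors, $P>q$, and $\mu P\ge2b$. For $\delta>0$, define two more tasks of the model by
\[
t_C(p)=\delta/p\qquad\text{and}\qquad t_D(p)=\delta\,t_B(p).
\]
By~\eqref{eq.tests}, the allocations satisfy $p_C\ge P/r\ge\mu P$ and $p_B,p_D\le b$, whatever $\delta$ is. Let $X$ be the least integer with $Xp_B>(1-\mu)P$. Then $Xp_B\le(1-\mu)P+b$, so
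\begin{equation}\label{eq.fit}
Xp_B+p_D\le P<Xp_B+p_C.
\end{equation}

\emph{The graph.} For a positive integer $K$, set
\[
Z=K(P-q),\qquad H=KX\,t_B(1),\qquad Y=\lfloor H/t_A(q)\rfloor .
\]
The graph has $Z$ layers. Each consists of $X$ copies of $B$, one copy of $D$, and one copy of $C$ that succeeds this $D$. The $C$ of a layer precedes the $B$'s and the $D$ of the next layer. The last $C$ precedes a chain of $Y$ copies of $A$. The $B$'s have no successors.

\emph{The two schedules.} Suppose that a layer is released when all earlier layers are complete, as is true for the first. By~\eqref{eq.fit}, list scheduling starts its $B$'s and its $D$ at once, and its $C$ cannot start until the $B$'s finish, which they do simultaneously. So the layer lasts at least $t_B(p_B)$, and it is complete when the next one is released. By induction,
\[
T\ge Z\,t_B(p_B)+Y\,t_A(p_A).
\]
An offline schedule can first run all the $D$'s and $C$'s in order on one processor. It then runs the chain on $q$ processors, while the other $P-q$ processors each execute $KX$ copies of $B$. Hence
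\[
T^{\opt}\le Z\delta\,(t_B(1)+1)+H.
\]

\emph{The limits.} None of $X,Y,Z,H$ depends on $\delta$. Letting $\delta\to0$ in $T\le r\,T^{\opt}$ and dividing by $H$ gives
\[
r\ge\frac YH\,t_A(p_A)+\frac{P-q}{Xp_B}\cdot\frac{a_B(p_B)}{a_B(1)}.
\]
Let $K\to\infty$, so that $Y/H\to1/t_A(q)$. Then let $P\to\infty$ along the sequence, so that $(P-q)/(Xp_B)\to\lambda$. Since $A$, $B$ and $q$ were arbitrary, $\Phi\le r$.
\end{proof}

\begin{theorem}\label{thm.lower}
For each of the four models, let $\mu$ be given by the first three rows of Table~\ref{tab.param}. No list scheduling algorithm with deterministic local decisions is $r$-competitive with $r<1/\mu$.
\end{theorem}

\begin{proof}
In the three special models, Lemmas~\ref{lem.cost} and~\ref{lem.global} would give $1/\mu\le\Phi\le r$. The general model contains Amdahl's model and has the same $\mu$.
\end{proof}

\emph{Remarks.} Theorem~\ref{thm.lower} contains Theorem~6 of~\cite{PS}. The proof given there also names an explicit $P$ at which a given ratio fails. The statement does not need this value, and we do not compute it.

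\section{A Lower Bound for Arbitrary Speedups}
\label{sec.arb}

When $t$ may be any function, Theorem~7 of~\cite{PS} gives a lower bound of $\Omega(\ln L)$, where $L$ is the number of tasks on a longest path. For completeness, we prove a bound that implies it. The adversary is a standard one, and the bound has the order $\sqrt P$ already obtained by Perotin, Verrecchia and Raghavan (see Section~\ref{sec.related}), so we claim no novelty for it.

\begin{theorem}
Under arbitrary speedups, for every $L\ge1$ and every deterministic online algorithm, there is an instance whose longest path has $L$ tasks and for which $T\ge\frac L2\,T^{\opt}$.
\end{theorem}

\begin{proof}
Let $P=L^2$. Take $L$ levels of $L$ tasks each, all with $t(p)=\min(1,L/p)$. The tasks of level $i+1$ share a single predecessor, chosen as a task of level $i$ that the algorithm completes last. The algorithm thus executes the levels one after another. In each level, either some task takes time $1$, or every task has area $L$ and the level has area $P$. Hence $T\ge L$. Offline, run the $L-1$ chosen tasks in order on all processors, in time less than $1$. Then run all other tasks simultaneously, on one processor each. This gives $T^{\opt}\le2$.
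\end{proof}

\section{Conclusion and Future Work}
\label{sec.concl}

The competitive ratios of Perotin and Sun follow from a charging inequality for each task and from the maximality of the initial allocation. Their optimality follows from one limiting inequality. The shorter analysis also shows that adding a communication overhead and a parallelism bound to Amdahl's model does not change the best ratio of list scheduling with local decisions. Theorem~\ref{thm.lower} says nothing about algorithms that adapt allocations to the current load or that delay tasks on purpose. How much such algorithms can gain under these models is a natural next question.

\end{document}
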